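# A short single-block proof that polar lattices achieve strong secrecy on the mod-Λ Gaussian wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Liu and Ling showed that polar lattices achieve every strong secrecy rate below $\frac12\log(\sigma_e^2/\sigma_b^2)$ on the mod-$\Lambda_s$ Gaussian wiretap channel. We give a short proof with the same lattices and the same index sets. The only coding theorem it uses is the polarization theorem for a single binary channel. We view all the polarized bit-channels as the steps of one chain of lattices. Secrecy is then a telescoping sum. Reliability follows from a list-size bound and an inner-product check, so block chaining and its separately coded first block are not needed.

## 1. Previous work and what is new

The theorem is due to Yan, Liu and Ling [1]. The most complete proof we know is in their journal paper [2], which follows the same route and also proves semantic security. Recent work such as [3] quotes the secrecy result from there. Random lattices [4] and extractors [5] also give Gaussian wiretap codes, but do not prove this statement about polar lattices.

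The known proof combines polarization with four further ingredients. We assume none of them.

| Known proof | This proof |
|---|---|
| An equivalence lemma for the partition channels and the chain-rule channels of multilevel coding | Chain-rule channels never appear. Each bit-channel is itself a partition channel (§3.1). |
| Preservation of degradation under polarization [6], used for nesting and counting | Add noise, or multiply by 2 (§3.1). |
| The binary wiretap theorem of Mahdavifar and Vardy [7] on each level, a chain rule across levels, and a symmetry argument for non-uniform messages | One telescoping sum, valid for every message distribution (§3.2). |
| The block chaining of Şaşoğlu and Vardy [8], started by a separately coded block | One block and one check symbol per level (§3.3). |

The last row is the main saving. A small set $\mathcal D$ of positions is neither reliable for Bob nor hidden from Eve. Secrecy calls for random bits there, and then the usual decoding bound fails. This obstacle goes back to [7] and is noted again in 2026 in [9]. Chaining sends these bits in advance, inside the previous block. It therefore needs a second reliable and secret code to get started, which [1] does not construct. We show that Bob need not be told these bits at all.

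**What is new** is this proof, together with its conclusion that one block suffices: the leakage and the error probability are both at most $rN2^{-N^\beta}$, with no shared seed or auxiliary wiretap code. Like chaining, our scheme spends $o(N)$ message positions on overhead.

The single-block decoder takes $2^{o(N)}$ operations. The theorem of [1] makes no claim about complexity, but §4 shows that the chained scheme, and $O(n\log n)$ decoding at total length $n$, follow as corollaries.

**Borrowed ideas.** Facts 1 and 2 below are standard [10], and we reprove them. The telescoping sum is a lattice form of the chain-rule argument in [7]. A decoder that branches on $\mathcal D$ was suggested in [7] as a practical remedy, and choosing from a polar decoding list by a checksum is familiar from [11]. Guruswami and Smith [12] pruned the list of a linear code with an algebraic manipulation detection code [13], and we adapt their argument to lattices. The inner-product check is the quadratic code of [14].

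## 2. The construction and the theorem

Logarithms are to base 2, and lattices have full rank. Let $W_\sigma$ be Gaussian noise with independent coordinates of mean zero and variance $\sigma^2$. For a lattice $K$ of covolume $V(K)$, put

$$h_\sigma(K)=h(W_\sigma \bmod K),\qquad c_\sigma(K)=\log V(K)-h_\sigma(K).$$

**The channel.** Fix $\sigma_e>\sigma_b>0$ and the binary partition chain $\Lambda_\ell=2^{\ell-1}\alpha\mathbb Z$, $1\le \ell\le r$, where $\alpha>0$ and $r\ge2$. (The conditions in [1, Theorem 1] are written for dimension one. Other chains are covered in §4.) Let $N$ be a power of 2. As in [1], let $\Lambda_s\subseteq\Lambda_r^N$ be the shaping lattice. On input $X$, Bob and Eve receive

$$Y_b=X+W_{\sigma_b}\bmod\Lambda_s,\qquad Y_e=X+W_{\sigma_e}\bmod\Lambda_s .$$

**Polarization.** For a binary-input symmetric channel $Q$, let $I(Q)$ be its mutual information with uniform input, and let $Z(Q)=\int\sqrt{Q(y|0)Q(y|1)}\,dy$. Degrading a channel cannot increase $I$ or decrease $Z$.

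Let $G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes\log N}$. Send $uG_N$, with $u$ uniform in $\mathbb F_2^N$, through $N$ copies of $Q$. The $j$-th *bit-channel* has input $u_j$. Its output consists of the $N$ channel outputs and $u_1,\dots,u_{j-1}$. Fix $0<\beta<\frac12$ and put $\delta=2^{-N^\beta}$.

> **Polarization theorem** [15, 16, 6]. As $N\to\infty$, the fraction of bit-channels with $Z\le\delta$ tends to $I(Q)$, the fraction with $I\le\delta$ tends to $1-I(Q)$, and the fraction with neither property tends to $0$.

The second limit is often stated for $Z\ge1-\delta$. The form above follows by taking a slightly larger $\beta$ and using $\log\frac2{1+Z}\le I\le\sqrt{1-Z^2}$ [15, Proposition 1]. The same theorem is the starting point of [1].

**The polar lattice of [1].** Let $\Pi_\ell^\sigma$ be the partition channel

$$u\mapsto 2^{\ell-1}\alpha u+W_\sigma\bmod\Lambda_{\ell+1},\qquad u\in\{0,1\}.$$

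Give position $j$ of level $\ell$ the index $i=(\ell-1)N+j$. The $r-1$ levels then have indices $1,\dots,m$, where $m=(r-1)N$.

Let $\mathcal G$ be the set of indices for which the $j$-th bit-channel of $\Pi_\ell^{\sigma_b}$ has $Z\le\delta$. Let $\mathcal N$ be the set for which the $j$-th bit-channel of $\Pi_\ell^{\sigma_e}$ has $I\le\delta$. Put

$$\mathcal A=\mathcal G\cap\mathcal N,\qquad \mathcal B=\mathcal G\cap\mathcal N^c,\qquad \mathcal C=\mathcal G^c\cap\mathcal N,\qquad \mathcal D=\mathcal G^c\cap\mathcal N^c .$$

Let $b_j\in\mathbb Z^N$ be the $j$-th row of $G_N$, and put $v_i=2^{\ell-1}\alpha b_j$. To send $a\in\{0,1\}^{\mathcal A}$, Alice sets the bits $u_i$ equal to $a$ on $\mathcal A$, uniformly random on $\mathcal B\cup\mathcal D$, and zero on $\mathcal C$. She picks $\lambda$ uniformly in $\Lambda_r^N/\Lambda_s$ and transmits

$$X=\sum_{i=1}^m u_iv_i+\lambda \bmod \Lambda_s. \tag{1}$$

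Finally, put

$$t=|\mathcal D|+\lceil N^\beta\rceil,\qquad \varepsilon_1=\log V(\Lambda_1)-h_{\sigma_b}(\Lambda_1),\qquad \varepsilon_2=\tfrac12\log(2\pi e\sigma_e^2)-h_{\sigma_e}(\Lambda_r).$$

Conditions (i) and (ii) of [1, Theorem 1] say that $\varepsilon_1\to0$ and $\varepsilon_2\to0$.

**Theorem.** *The encoder (1) has the following properties.*

**(a) Secrecy.** *For every distribution of $a$, we have $I(a;Y_e)\le rN\delta$.*

**(b) Reliability.** *There is an explicit injection $M\mapsto a$, on messages of at least $|\mathcal A|-3(r-1)t$ bits, such that Bob recovers a uniform message from $Y_b$ alone with error probability at most $rN\delta$.*

**(c) Rate.** *For fixed $\alpha$ and $r$, as $N\to\infty$, we have $t=o(N)$ and*

$$\frac{|\mathcal A|}{N}\to R^*\ \ge\ \frac12\log\frac{\sigma_e^2}{\sigma_b^2}-\varepsilon_1-\varepsilon_2 .$$

*Moreover, $\varepsilon_1\to0$ as $\alpha\to0$, and $\varepsilon_2\to0$ as $r\to\infty$ with $\alpha$ fixed.*

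Given $R<\frac12\log(\sigma_e^2/\sigma_b^2)$, choose $\alpha$ and then $r$ so that $R^*>R$, and let $N\to\infty$. The message rate eventually exceeds $R$, while $I(M;Y_e)$ and the error probability tend to zero. This is Theorem 1 of [1], including reliability.

## 3. Proof

We use two elementary facts about lattices $K'\subseteq K$.

**Fact 1.** *Let $U$ be uniform on $K/K'$ and independent of everything else. Then observing $x+U\bmod K'$ is equivalent to observing $x\bmod K$: each can be simulated from the other.*

*Proof.* In one direction, reduce modulo $K$. In the other, choose one of the $|K/K'|$ lifts uniformly. ∎

**Fact 2.** *Let $S\in K/K'$ be independent of $W_\sigma$, and let $Y=S+W_\sigma\bmod K'$. Then $I(S;Y)\le c_\sigma(K')-c_\sigma(K)$, with equality if $S$ is uniform.*

*Proof.* The output $Y$ is one of the $|K/K'|$ lifts of $W_\sigma\bmod K$. So $h(Y)\le h_\sigma(K)+\log|K/K'|$, with equality if $S$ is uniform. Subtract $h(Y|S)=h_\sigma(K')$ and use $|K/K'|=V(K')/V(K)$. ∎

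### 3.1 One chain of lattices

Extend the sequence $v_i$ to all $i\ge1$ by its rule $v_{i+N}=2v_i$. Define

$$L_i=\text{the lattice with basis } v_i,v_{i+1},\dots,v_{i+N-1}.$$

Passing from $L_i$ to $L_{i+1}$ doubles the basis vector $v_i$. Hence

$$L_i=L_{i+1}\sqcup(v_i+L_{i+1}),\qquad L_{i+N}=2L_i .$$

Since $G_N$ is triangular with unit diagonal, $L_{(\ell-1)N+1}=\Lambda_\ell^N$. In particular, $L_1=\Lambda_1^N$ and $L_{m+1}=\Lambda_r^N$.

So every $x\in L_1$ is uniquely $\sum_{i\le m}u_iv_i+\lambda$ with $u_i\in\{0,1\}$ and $\lambda\in\Lambda_r^N$. Call the $u_i$ the *digits* of $x$. Points add digit by digit, and a carry goes from index $i$ to index $i+N$.

**Lemma 1.** *For $i=(\ell-1)N+j$, the $j$-th bit-channel of $\Pi_\ell^\sigma$ is equivalent to*

$$Q_i^\sigma:\quad u\mapsto uv_i+W_\sigma\bmod L_{i+1}.$$

*Proof.* The $N$ copies of $\Pi_\ell^\sigma$ output $\sum_{k=1}^N u_kv_{(\ell-1)N+k}+W_\sigma\bmod\Lambda_{\ell+1}^N$, because carries vanish modulo $\Lambda_{\ell+1}^N$. The receiver knows the terms with $k<j$. After they are subtracted, these bits are independent of everything else and can be discarded. The terms with $k>j$ sum to a uniform element of $L_{i+1}/\Lambda_{\ell+1}^N$. Apply Fact 1. ∎

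Thus

$$\mathcal G=\{i\le m:Z(Q_i^{\sigma_b})\le\delta\},\qquad \mathcal N=\{i\le m:I(Q_i^{\sigma_e})\le\delta\}.$$

Increasing $\sigma$ degrades $Q_i^\sigma$, since the receiver can add more noise. Multiplication by 2 turns $Q_i^\sigma$ into $Q_{i+N}^{2\sigma}$, so $Q_i^\sigma$ is a degraded version of $Q_{i+N}^\sigma$. Hence $\mathcal G$ and $\mathcal N^c$ are closed under $i\mapsto i+N$ within $\{1,\dots,m\}$. Carries therefore never leave these sets, and both of the following are lattices:

$$\Lambda_e=\{x\in L_1:\text{digits zero on }\mathcal N\}\ \subseteq\ \Lambda_b=\{x\in L_1:\text{digits zero on }\mathcal C\}.$$

These are the two polar lattices of [1].

Write $x(a)=\sum_{i\in\mathcal A}a_iv_i$. The coset $x(a)+\Lambda_e$ consists exactly of the points of $\Lambda_b$ whose $\mathcal A$-digits are $a$. The encoder (1) sends a uniform point of this coset modulo $\Lambda_s$.

### 3.2 Secrecy

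By Fact 1, Eve's observation is equivalent to $x(a)+W_{\sigma_e}\bmod\Lambda_e$. Put $K_i=L_i+\Lambda_e$, so that $K_1=L_1$ and $K_{m+1}=\Lambda_e$. By Fact 2, for any distribution of $a$,

$$I(a;Y_e)\le c_{\sigma_e}(\Lambda_e)-c_{\sigma_e}(L_1)=\sum_{i=1}^m\big[c_{\sigma_e}(K_{i+1})-c_{\sigma_e}(K_i)\big].$$

For a uniform bit $u$, the point $uv_i$ is uniform on $K_i/K_{i+1}$, a group of order 1 or 2. By the equality case of Fact 2, the $i$-th term is

$$I\big(u;\ uv_i+W_{\sigma_e}\bmod K_{i+1}\big).$$

- If $i\notin\mathcal N$, then $v_i\in\Lambda_e\subseteq K_{i+1}$, and the term is zero.
- If $i\in\mathcal N$, the term is at most $I(Q_i^{\sigma_e})\le\delta$ by data processing, since $L_{i+1}\subseteq K_{i+1}$.

Hence $I(a;Y_e)\le m\delta$, which proves (a). ∎

### 3.3 Reliability

**A short list.** Let $f_i$ be the density of $W_{\sigma_b}\bmod L_{i+1}$, viewed as an $L_{i+1}$-periodic function on $\mathbb R^N$. Define

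$$T=\{w: f_i(w)>f_i(w-v_i)\text{ for all }i\in\mathcal G\},$$

$$\operatorname{List}(y)=\{x\in\Lambda_b/\Lambda_r^N:\ y-x\in T\}.$$

The set $T$ is $\Lambda_r^N$-periodic, so Bob can form $\operatorname{List}(Y_b)$.

**Lemma 2.**

1. $\operatorname{List}(Y_b)=X+\operatorname{List}(W_{\sigma_b})$.
2. *This list contains $X$ with probability at least $1-m\delta$.*
3. *Every list has at most $2^{|\mathcal D|}$ members.*

*Proof.* Part 1 holds because $\Lambda_b$ is a group.

For part 2, $X$ is in the list exactly when $W_{\sigma_b}\in T$. The inequality with index $i\in\mathcal G$ fails with probability at most

$$\int_{\mathbb R^N/L_{i+1}}\sqrt{f_i(w)f_i(w-v_i)}\,dw=Z(Q_i^{\sigma_b})\le\delta .$$

For part 3, suppose two members $x,x'$ of $\operatorname{List}(y)$ first differ at digit $i$. Then $i\notin\mathcal C$, and $x'-x\in v_i+L_{i+1}$. Put $w=y-x$, and recall that $2v_i\in L_{i+1}$. If $i$ were in $\mathcal G$, we would have both $f_i(w)>f_i(w-v_i)$ and $f_i(w-v_i)>f_i(w)$. So $i\in\mathcal D$. The members of a list are therefore determined by their $\mathcal D$-digits. ∎

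**The check.** Identify $t$-bit strings, under XOR, with the field $\mathbb F=\mathbb F_{2^t}$. Let $\mathcal A_\ell$ be the part of $\mathcal A$ on level $\ell$. If $|\mathcal A_\ell|<3t$, fill it with zeros. Otherwise take the largest $k$ with $(2k+1)t\le|\mathcal A_\ell|$, and fill $\mathcal A_\ell$ with

$$\big(p,\ q,\ \langle p,q\rangle,\ 0,\dots,0\big),\qquad p,q\in\mathbb F^k,\qquad \langle p,q\rangle=\sum_{s=1}^k p_sq_s .$$

Here $(p,q)$ is this level's part of the message. Call the strings so obtained *valid*. Each level loses fewer than $3t$ positions, so the message has the length claimed in (b).

**Lemma 3.** *The XOR of a uniformly random valid string with a fixed nonzero string is valid with probability at most $2^{-t}$.*

*Proof.* The probability is zero unless the fixed string has the form $(p',q',z,0,\dots,0)$. In that case, validity means

$$\langle p,q'\rangle+\langle p',q\rangle=z+\langle p',q'\rangle .$$

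If $(p',q')\neq0$, the left side is uniform on $\mathbb F$. Otherwise $z\ne0$, and the equation fails. ∎

**Decoding.** Bob picks any member of his list whose $\mathcal A$-digits are valid on every level, and outputs its message. If there is none, he declares an error.

Condition on the noise. This fixes the set of offsets $\operatorname{List}(W_{\sigma_b})$ and leaves the message uniform. Take one offset $e$, and let $a'$ be its $\mathcal A$-digits. The candidate $X+e$ has the same $\mathcal A$-digits as $x(a)+x(a')$, because the two points agree modulo $\Lambda_e$.

If $a'=0$, this candidate carries the correct message. Otherwise let $\ell$ be the lowest level on which $a'$ is nonzero. In the sum $x(a)+x(a')$, no carry enters level $\ell$, so the digits on $\mathcal A_\ell$ are those of $a\oplus a'$. By Lemma 3 they are valid with probability at most $2^{-t}$.

Bob errs only if $X$ is missing from his list or a candidate with $a'\ne0$ is valid. By Lemma 2 and the union bound,

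$$\Pr\{\hat M\ne M\}\le m\delta+2^{|\mathcal D|-t}\le(m+1)\delta\le rN\delta .$$

This proves (b). ∎

### 3.4 Rate

By Fact 2 in dimension one,

$$C(\sigma):=\sum_{\ell=1}^{r-1}I(\Pi_\ell^\sigma)=c_\sigma(\Lambda_r)-c_\sigma(\Lambda_1).$$

The polarization theorem, applied on each level, gives

$$|\mathcal G|=NC(\sigma_b)+o(N),\qquad |\mathcal N^c|=NC(\sigma_e)+o(N).$$

An index $i\in\mathcal D$ has $Z(Q_i^{\sigma_b})>\delta$ and $I(Q_i^{\sigma_b})\ge I(Q_i^{\sigma_e})>\delta$. It is thus unpolarized for Bob. Hence $|\mathcal D|=o(N)$, and so $t=o(N)$.

Since $|\mathcal A|=|\mathcal G|-|\mathcal N^c|+|\mathcal D|$, the ratio $|\mathcal A|/N$ tends to

$$R^*=C(\sigma_b)-C(\sigma_e)=\big[h_{\sigma_e}(\Lambda_r)-h_{\sigma_b}(\Lambda_r)\big]-\big[h_{\sigma_e}(\Lambda_1)-h_{\sigma_b}(\Lambda_1)\big].$$

Let $\varphi_\sigma$ be the Gaussian density on $\mathbb R$, and let $\varphi_{\sigma,\Lambda}(w)=\sum_{\lambda\in\Lambda}\varphi_\sigma(w+\lambda)$. Then

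$$h_\sigma(\Lambda)=-\mathbb E\log\varphi_{\sigma,\Lambda}(W_\sigma).$$

Since $\varphi_{\sigma,\Lambda}\ge\varphi_\sigma$, we have $h_{\sigma_b}(\Lambda_r)\le\frac12\log(2\pi e\sigma_b^2)$. Also $h_{\sigma_e}(\Lambda_1)\le\log V(\Lambda_1)$. Substituting these two bounds gives

$$R^*\ge\tfrac12\log(\sigma_e^2/\sigma_b^2)-\varepsilon_1-\varepsilon_2 .$$

Comparing the sum of a unimodal function with its integral gives $\varphi_{\sigma,\alpha\mathbb Z}\le 1/\alpha+\varphi_\sigma(0)$. Hence $0\le\varepsilon_1\le\log(1+\alpha\varphi_{\sigma_b}(0))$, which tends to $0$ with $\alpha$.

For fixed $\alpha$, the bounded functions $\varphi_{\sigma_e,\Lambda_r}$ decrease pointwise to $\varphi_{\sigma_e}$ as $r\to\infty$. So $\varepsilon_2\to0$ by monotone convergence. This proves (c) and completes the proof of the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Chaining and fast decoding.** Suppose Bob knows the $\mathcal D$-digits. He can then find the digits in order. For $i\in\mathcal G$, he chooses the $u_i$ that maximizes $f_i(Y_b-\sum_{k\le i}u_kv_k)$. All these choices are correct when $W_{\sigma_b}\in T$.

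By the proof of Lemma 1, this is successive cancellation decoding on each level. It costs $O(rN\log N)$ operations [15], where we count real arithmetic and scalar likelihoods at unit cost and exclude shaping. Running it for all $2^{|\mathcal D|}$ guesses, and discarding runs with a tie, produces the list of §3.3.

Now assume $R^*>0$, and send blocks of lengths $N_0,\dots,N_s$, with $N_{k+1}\in\{N_k,2N_k\}$ and $N_0$ large. Only block 0 uses the check. Each block but the last includes the random $\mathcal D$-digits of the next block in its payload. They occupy $o(N_k)$ positions, so the overall rate tends to $R^*$ as $N_0\to\infty$. Bob decodes block 0 by part (b), and each later block in one pass.

Let $a_k$ be the $\mathcal A$-digits of block $k$, and let $Y_k$ be Eve's observation of that block. The random digits, the choice of $\lambda$ and the noise in block $k$ are independent of $(M,a_k,Y_{>k})$. Hence

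$$I(M;Y_0,\dots,Y_s)=\sum_kI(M;Y_k\mid Y_{>k})\le\sum_kI(M,a_k,Y_{>k};Y_k)=\sum_kI(a_k;Y_k).$$

By part (a) and the union bound, the leakage and the error probability are each at most $\sum_k rN_k2^{-N_k^\beta}$. Two choices of lengths are useful.

- Equal lengths give the chained scheme of [1], with the first block now supplied.
- Doubling from $N_0$ up to $N_s=2^{N_0}$ gives total length $n\ge 2^{N_0}$. Block 0 costs $2^{o(N_0)}=O(n)$ operations. So decoding costs $O(n\log n)$ in total, and the leakage and error probability still tend to zero.

**Higher-dimensional chains.** For a binary chain in $\mathbb R^d$, choose $g_\ell\in\Lambda_\ell\setminus\Lambda_{\ell+1}$. Put $v_i=b_j\otimes g_\ell$ and $L_i=\Lambda_r^N+\sum_{k=i}^m\mathbb Zv_k$. Since $2g_\ell\in\Lambda_{\ell+1}$, carries still go only to higher levels with the same $j$.

We used scaling by 2 only to prove that the codes defining $\Lambda_e$ and $\Lambda_b$ are nested. For a general chain, this nesting is a hypothesis of the construction in [1]. Under it, the proofs of (a), (b) and $|\mathcal A|/N\to R^*$ are unchanged. The Gaussian entropies in §3.4 acquire a factor $d$, so conditions (i) and (ii), taken per dimension, give the same rate per dimension.

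**Power.** In [1], the transmit power is identified with the second moment of $\Lambda_s$ by a continuous approximation. This can be made exact. Adding a fixed public shift to $X$, before reducing it to the Voronoi cell of $\Lambda_s$, affects none of our bounds. A uniformly random shift makes the input uniform on that cell. So some fixed shift gives average power at most the second moment per dimension of $\Lambda_s$.
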